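\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cat}{{}^\frown}

\title{Open Images of Pseudocomplete Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Oxtoby's pseudocompleteness is not preserved by open continuous maps, or even by projections along compact spaces, answering a question of Aarts and Lutzer. In fact, the open images of pseudocomplete spaces are exactly the weakly $\alpha$-favourable spaces. The proof treats a winning strategy as a kind of abstract basis and lifts it to finite subsets. We also identify the open and the perfect images of subcompact spaces as the Choquet complete and the domain representable spaces respectively.
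\end{abstract}

\maketitle

\section*{Motivation}

Oxtoby \cite{Oxtoby} introduced pseudocomplete spaces as a class of Baire spaces which is closed under arbitrary products and contains all complete metric and locally compact Hausdorff spaces. In the early 70's, Aarts and Lutzer asked whether this class is also closed under open continuous images and under dense $G_\delta$ subspaces (see \cite{AL73}, \cite{AL74} and the survey \cite{BL}). For open images, the answer is known to be positive when the image is metrisable or, by results of White \cite{White}, when it has a $\sigma$-disjoint $\pi$-base. Here we show in ZFC that the answer for open images is negative in general, and we determine exactly which spaces arise as such images.

The natural upper bound is White's class of weakly $\alpha$-favourable spaces, defined by the existence of a winning strategy in the Banach--Mazur game. The difficulty in getting from a strategy to pseudocompleteness is that a strategy remembers the past, whereas pseudocompleteness refers only to inclusions between open sets. Debs \cite{Debs} and Galvin and Telg\'arsky \cite{GT} reduced the memory required by coding the past into the sets being played (see \cite{BDMY} for an exposition), and Dorais and Mummert \cite{DM} used open-finite bases to remove memory from the strong Choquet game. We borrow from these ideas. However, even a memoryless strategy $\sigma$ only controls sequences with $U_{n+1}\subseteq\sigma(U_n)$. If its replies are to witness pseudocompleteness, we must also control sequences with merely $\overline{\sigma(U_{n+1})}\subseteq\sigma(U_n)$.

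Our way around this shares the abstract basis viewpoint of Bice's approach to domains \cite{Bice}. There the primitive object is a non-reflexive transitive relation, or more generally a distance. The reflexive order is derived from it, and better behaved structures are obtained by passing to subsets, via Hausdorff distances, or to formal balls. We likewise start from a transitive relation, which records the progress of a strategy. On suitably chosen finite subsets, its Hausdorff lifting turns out to be implied by plain inclusion of open sets, which is just what pseudocompleteness requires. Such relations correspond to $\{0,\infty\}$-valued distances, and no familiarity with \cite{Bice} is assumed.

\section*{Outline}

After fixing terminology in \S\ref{Prelim}, we recall in \S\ref{AB} how to express completeness properties by transitive relations.

The core of the paper is \S\ref{HR}. In Theorem \ref{core} we prove that weak $\alpha$-favourability and pseudocompleteness coincide for $\sigma$-open-finite spaces. This extends White's theorem for $\sigma$-disjoint $\pi$-bases to a class closed under arbitrary products. Every space enters this class when multiplied by a large enough Cantor cube, which gives the characterisation of open images in Theorem \ref{main}. Its analogue for perfect images of subcompact spaces is Theorem \ref{perfect}. In \S\ref{DS} we apply these results to a version of Debs' space, answering the question of Aarts and Lutzer in Corollary \ref{answer}.

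Lastly, in \S\ref{FB} we use formal balls to characterise open images of subcompact spaces. We do not settle the question on dense $G_\delta$ subspaces in general, although Corollary \ref{positive} answers it for $\sigma$-open-finite spaces.

\section{Preliminaries}\label{Prelim}

\begin{center}
\textbf{All spaces are assumed to be non-empty, regular and $T_1$.}
\end{center}

An \emph{open image} is an image under an open continuous surjection. A \emph{perfect image} is an image under a closed continuous surjection with compact fibres. A \emph{$\pi$-base} is a family of non-empty open sets such that every non-empty open set contains one of them. For a finite partial function $s$ from a cardinal $\kappa$ to $2=\{0,1\}$, we write $[s]=\{z\in2^\kappa:s\subseteq z\}$.

A space $X$ is \emph{pseudocomplete} if it has $\pi$-bases $(\mathcal{P}_n)_{n\in\omega}$ such that
\[\forall n\ (P_n\in\mathcal{P}_n\text{ and }\overline{P_{n+1}}\subseteq P_n)\qquad\Rightarrow\qquad\bigcap_nP_n\neq\emptyset.\]
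This certainly holds if $X$ has a \emph{monocompact} $\pi$-base, i.e.\ one in which every decreasing sequence has non-empty intersection. It also holds if $X$ is \emph{subcompact} \cite{deGroot}. This means that $X$ has a base $\mathcal{B}$ of non-empty open sets such that $\bigcap\mathcal{G}\neq\emptyset$ for every \emph{regular filter base} $\mathcal{G}\subseteq\mathcal{B}$, i.e.\ every non-empty $\mathcal{G}\subseteq\mathcal{B}$ with
\[\forall U,V\in\mathcal{G}\ \exists W\in\mathcal{G}\ (\overline{W}\subseteq U\cap V).\]

In the \emph{Banach--Mazur game} on $X$, players $\beta$ and $\alpha$ alternately choose non-empty open sets $U_0\supseteq V_0\supseteq U_1\supseteq V_1\supseteq\cdots$, and $\alpha$ wins if $\bigcap_nV_n\neq\emptyset$. In the \emph{strong Choquet game}, $\beta$ also chooses $x_n\in U_n$ and $\alpha$ must ensure that $x_n\in V_n$. We call $X$ \emph{weakly $\alpha$-favourable} if $\alpha$ has a winning strategy in the first game, and \emph{Choquet complete} if $\alpha$ has one in the second. By playing members of $\mathcal{P}_n$ or $\mathcal{B}$ with closure in $U_n$, we see that pseudocomplete spaces are weakly $\alpha$-favourable and subcompact spaces are Choquet complete.

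The following is well known (see \cite{White} for the first game).

\begin{prp}\label{games}
Weak $\alpha$-favourability and Choquet completeness both pass to open images.
\end{prp}

\begin{proof}
Given an open continuous surjection $f:Y\rightarrow X$, player $\alpha$ runs an auxiliary game on $Y$, starting with $V_{-1}=Y$. When $\beta$ plays $U_n\subseteq f[V_{n-1}]$ in $X$, the winning strategy on $Y$ is given $V_{n-1}\cap f^{-1}[U_n]$, together with a preimage of $x_n$ in this set in the strong game. If it replies with $V_n$ then $\alpha$ plays $f[V_n]$ in $X$. This wins, as $\emptyset\neq f[\bigcap_nV_n]\subseteq\bigcap_nf[V_n]$.
\end{proof}

\section{Abstract Bases}\label{AB}

Let $\prec$ be a transitive relation on a set $Q$. We write $F\prec q$ if $p\prec q$ for all $p\in F$, and $p\preceq q$ if $p\prec q$ or $p=q$. We call $S\subseteq Q$ \emph{$\prec$-directed} if, for every finite $F\subseteq S$, we have $q\in S$ with $F\prec q$. Likewise for $\preceq$.

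Abstract bases are defined by the interpolation condition that $F\prec r$ implies $F\prec q\prec r$ for some $q$, whenever $F$ is finite. Below, the role of $r$ is taken by an open set or a point.

\begin{dfn}
Assume each $q\in Q$ is assigned a non-empty open $B(q)\subseteq X$, in such a way that $p\prec q$ implies $B(q)\subseteq B(p)$. We call $(Q,\prec,B)$ a \emph{$\pi$-representation} of $X$ if the following hold.
\begin{itemize}
\item[(P1)] If $F\subseteq Q$ is finite and $U\subseteq\bigcap_{p\in F}B(p)$ is non-empty and open, then we have $q\in Q$ with $F\prec q$ and $B(q)\subseteq U$.
\item[(P2)] If $q_0\prec q_1\prec\cdots$ then $\bigcap_nB(q_n)\neq\emptyset$.
\end{itemize}
We call it a \emph{representation} if the following stronger conditions hold.
\begin{itemize}
\item[(R1)] If $F\subseteq Q$ is finite, $U\subseteq\bigcap_{p\in F}B(p)$ is open and $x\in U$, then we have $q\in Q$ with $F\prec q$ and $x\in B(q)\subseteq U$.
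\item[(R2)] If $S\subseteq Q$ is $\prec$-directed then $\bigcap_{q\in S}B(q)\neq\emptyset$.
\end{itemize}
Here $F$ may be empty, in which case $\bigcap_{p\in F}B(p)=X$.
\end{dfn}

A space is \emph{domain representable} if it is homeomorphic to the space of maximal elements of a continuous dcpo in the relative Scott topology. Fleissner and Yengulalp \cite{FY13} showed that a $T_1$ space is domain representable iff it has a representation (see \cite[\S1]{BK} for the version without antisymmetry). We only use this second description. For example, any base witnessing subcompactness yields a representation, where $B(U)=U$ and $U\prec V$ means $\overline{V}\subseteq U$.

The next result is essentially \cite[Theorem 1]{BK}, due to B\k{a}k and Kucharski. The use of finite sets of plays goes back to Mummert and Stephan \cite{MS}.

\begin{prp}\label{pirep}
$X$ is weakly $\alpha$-favourable iff $X$ has a $\pi$-representation.
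\end{prp}

\begin{proof}
Given a $\pi$-representation, (P1) allows $\alpha$ to play sets $B(q_n)$ such that $q_0\prec q_1\prec\cdots$. This wins, by (P2).

Conversely, fix a winning strategy for $\alpha$. A \emph{position} is a finite play $t$ following this strategy in which $\beta$ is to move. Let $V(t)$ be the last move of $\alpha$ in $t$, with $V(\emptyset)=X$. Let $Q$ consist of the pairs $(U,A)$, where $A$ is a non-empty finite set of positions and $U\subseteq\bigcap_{t\in A}V(t)$ is non-empty and open. Put $B(U,A)=U$, and let $(U,A)\prec(U',A')$ mean that every $t\in A$ has a proper extension $t'\in A'$ with $V(t')\subseteq U$. This relation is transitive and implies $U'\subseteq U$.

For (P1), let $t_0,\ldots,t_k$ list the empty position and all positions occurring in $F$. Extend $t_0$ by one round to $t'_0$, letting $\beta$ play $U$. Then extend each $t_{i+1}$ by one round to $t'_{i+1}$, letting $\beta$ play $V(t'_i)$. This is legal, as $V(t_i')\subseteq U\subseteq V(t_{i+1})$. Now $q=(V(t'_k),\{t'_0,\ldots,t'_k\})$ is as required.

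For (P2), say $(U_0,A_0)\prec(U_1,A_1)\prec\cdots$. Choose $t_n\in A_n$ such that $t_{n+1}$ properly extends $t_n$ and $V(t_{n+1})\subseteq U_n$. Their union is a play following the strategy, so $\emptyset\neq\bigcap_nV(t_n)\subseteq\bigcap_nU_n$.
\end{proof}

We will also need to know that (R2) extends to $\preceq$.

\begin{prp}\label{reflexive}
In a representation, $\bigcap_{q\in S}B(q)\neq\emptyset$ for all $\preceq$-directed $S$.
\end{prp}

\begin{proof}
If $S\preceq p$ for some $p\in S$ then the intersection is $B(p)$. Otherwise, given finite $F\subseteq S$, choose $p,q,r\in S$ in turn with $F\preceq p$, $q\not\preceq p$ and $\{p,q\}\preceq r$. Then $r\neq p$, so $p\prec r$ and hence $F\prec r$. Thus $S$ is $\prec$-directed and (R2) applies.
\end{proof}

\section{Hausdorff Relations}\label{HR}

Let $\mathcal{F}(Q)$ denote the non-empty finite subsets of $Q$. For $a,b\in\mathcal{F}(Q)$, define
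\begin{gather*}
B(a)=\bigcup_{p\in a}B(p),\\
a\prec_\mathcal{H}b\qquad\Leftrightarrow\qquad\forall q\in b\ \exists p\in a\ (p\prec q).
\end{gather*}
This is the familiar Smyth lifting of $\prec$. In the notation of \cite{Bice} it says $b\,\mathbf{d}_\mathcal{H}a=0$, where $\mathbf{d}_\mathcal{H}$ is the Hausdorff distance of the characteristic function $\mathbf{d}$ of $\succ$. Note $\prec_\mathcal{H}$ is transitive and $a\prec_\mathcal{H}b$ implies $B(b)\subseteq B(a)$. Completeness is also inherited.

\begin{prp}\label{konig}
In a $\pi$-representation,
\[a_0\prec_\mathcal{H}a_1\prec_\mathcal{H}\cdots\qquad\Rightarrow\qquad\bigcap_nB(a_n)\neq\emptyset.\]
\end{prp}

\begin{proof}
The sequences $q_0\prec\cdots\prec q_n$ with $q_i\in a_i$ form a finitely branching tree. Working backwards from any element of $a_n$, we see that no level is empty. K\H{o}nig's lemma yields an infinite branch, to which (P2) applies.
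\end{proof}

The advantage of $\mathcal{F}(Q)$ is that $B(a)$ can be spread out, even though each of its pieces is small. We use this to destroy unwanted inclusions, which is possible as long as there are only finitely many to consider at a time.

\begin{dfn}
A family of open sets is \emph{open-finite} if each non-empty open set is contained in only finitely many of its members. We call $X$ \emph{$\sigma$-open-finite} if it has a $\pi$-base of regular open sets which is a countable union of open-finite families.
\end{dfn}

Finite unions of open-finite families are open-finite, so we can always take the countable union to be increasing.

\begin{prp}\label{class}
Every space with a $\sigma$-disjoint $\pi$-base is $\sigma$-open-finite. Dense subspaces and arbitrary products of $\sigma$-open-finite spaces are $\sigma$-open-finite.
\end{prp}

\begin{proof}
Replacing each set by the interior of its closure preserves disjointness and, by regularity, takes $\pi$-bases to $\pi$-bases. This proves the first statement.

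Say $Z\subseteq X$ is dense, $U\subseteq X$ is open and $P\subseteq X$ is regular open. Then $P\cap Z$ is regular open in $Z$. Also $U\cap Z\subseteq P$ implies $U\subseteq\overline{P}$ and hence $U\subseteq P$. So a $\pi$-base witnessing that $X$ is $\sigma$-open-finite restricts to one for $Z$.

Say $X_i$ is $\sigma$-open-finite, for $i\in I$, as witnessed by $\mathcal{P}^i_0\subseteq\mathcal{P}^i_1\subseteq\cdots$. Let $\mathcal{P}_k$ consist of the boxes $\prod_iP_i$ such that $P_i\in\mathcal{P}^i_k\cup\{X_i\}$ for all $i$ and $P_i=X_i$ for all but finitely many $i$. These are regular open and $\bigcup_k\mathcal{P}_k$ is a $\pi$-base. If $\prod_iP_i\in\mathcal{P}_k$ contains a given non-empty basic box $\prod_iU_i$ then $P_i=X_i$ whenever $U_i=X_i$. There are only finitely many other indices, each with finitely many options for $P_i$, so $\mathcal{P}_k$ is open-finite.
\end{proof}

\begin{thm}\label{core}
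If $X$ is $\sigma$-open-finite, the following are equivalent.
\begin{enumerate}
\item\label{c1} $X$ is weakly $\alpha$-favourable.
\item\label{c2} $X$ has a monocompact $\pi$-base.
\item\label{c3} $X$ is pseudocomplete.
\end{enumerate}
\end{thm}

\begin{proof}
We noted \eqref{c2}$\Rightarrow$\eqref{c3}$\Rightarrow$\eqref{c1} in \S\ref{Prelim}. So assume \eqref{c1} and take a $\pi$-representation $(Q,\prec,B)$, by Proposition \ref{pirep}. Also take a $\pi$-base $\mathcal{P}=\bigcup_k\mathcal{P}_k$ of regular open sets, where $\mathcal{P}_0\subseteq\mathcal{P}_1\subseteq\cdots$ are open-finite. For $O,P\in\mathcal{P}$, let $k(P)=\min\{k:P\in\mathcal{P}_k\}$ and define
\[O\lhd P\qquad\Leftrightarrow\qquad P\subsetneq O\quad\text{and}\quad k(O)\leq k(P).\]
This is a strict partial order. Each $P$ has only finitely many predecessors, as $\mathcal{P}_{k(P)}$ is open-finite, so $\lhd$ is well-founded. By recursion on $\lhd$, we choose $a_P\in\mathcal{F}(Q)$ with the following properties.
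\begin{itemize}
\item[(a)] $B(a_P)\subseteq P$.
\item[(b)] If $O\lhd P$, $p\in a_O$ and $q\in a_P$ then either $p\prec q$ or $B(p)\cap B(q)=\emptyset$.
\item[(c)] If $O\in\mathcal{P}_{k(P)}$ and $B(a_P)\subseteq O$ then $P\subseteq O$.
\end{itemize}

Say $a_O$ has been chosen for all $O\lhd P$, so $F=\bigcup_{O\lhd P}a_O$ is finite. Call $q\in Q$ \emph{suitable} if every $p\in F$ satisfies $p\prec q$ or $B(p)\cap B(q)=\emptyset$. Every non-empty open $U$ contains $B(q)$ for some suitable $q$. Indeed, in finitely many steps we can shrink $U$ to a non-empty open $U'$ which, for each $p\in F$, is either contained in or disjoint from $B(p)$. We then apply (P1) to $U'$ and $\{p\in F:U'\subseteq B(p)\}$.

First take suitable $q$ with $B(q)\subseteq P$. By open-finiteness, the family
\[\mathcal{O}=\{O\in\mathcal{P}_{k(P)}:B(q)\subseteq O\text{ and }P\not\subseteq O\}\]
is finite. Each $O\in\mathcal{O}$ is regular open, so $P\setminus\overline{O}\neq\emptyset$ and we can take suitable $q_O$ with $B(q_O)\subseteq P\setminus\overline{O}$. Set
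\[a_P=\{q\}\cup\{q_O:O\in\mathcal{O}\}.\]
Then (a) and (b) are immediate. Any $O$ violating (c) would lie in $\mathcal{O}$ and contain $B(q_O)$, which is impossible. This completes the recursion.

By (a), $\{B(a_P):P\in\mathcal{P}\}$ is a $\pi$-base. To see that it is monocompact, take a decreasing sequence $C_n=B(a_{P_n})$. If it is eventually constant then its intersection is non-empty. Otherwise, passing to a subsequence, we may assume that $(C_n)$ is strictly decreasing and $(k(P_n))$ is non-decreasing. By (a),
\[B(a_{P_{n+1}})\subseteq B(a_{P_n})\subseteq P_n\in\mathcal{P}_{k(P_{n+1})},\]
so $P_{n+1}\subseteq P_n$, by (c). As $C_{n+1}\neq C_n$, we have $P_{n+1}\neq P_n$ and hence $P_n\lhd P_{n+1}$. For any $q\in a_{P_{n+1}}$, the non-empty set $B(q)\subseteq C_n$ meets $B(p)$ for some $p\in a_{P_n}$, and then $p\prec q$, by (b). Thus $a_{P_n}\prec_\mathcal{H}a_{P_{n+1}}$ for all $n$, so $\bigcap_nC_n\neq\emptyset$, by Proposition \ref{konig}.
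\end{proof}

So both questions of Aarts and Lutzer have positive answers within this class. By Proposition \ref{class}, it includes all dense subspaces of products of metrisable spaces.

\begin{cor}\label{positive}
Assume $X$ is $\sigma$-open-finite.
\begin{enumerate}
\item If $X$ is an open image of a pseudocomplete space then $X$ is pseudocomplete.
\item If $X$ is pseudocomplete then so is every dense $G_\delta$ subspace of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Weak $\alpha$-favourability passes to open images, by Proposition \ref{games}, and to dense $G_\delta$ subspaces, by \cite{White}. Now apply Proposition \ref{class} and Theorem \ref{core}.
\end{proof}

\section{Cantor Cubes}\label{CC}

We can now describe the open images of pseudocomplete spaces.

\begin{thm}\label{main}
If $X$ has a $\pi$-base of size at most $\kappa$, the following are equivalent.
\begin{enumerate}
\item\label{m1} $X$ is weakly $\alpha$-favourable.
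\item\label{m2} $X\times2^\kappa$ is pseudocomplete.
\item\label{m3} $X$ is an open image of a pseudocomplete space.
\end{enumerate}
\end{thm}

\begin{proof}\
\begin{itemize}
\item[\eqref{m1}$\Rightarrow$\eqref{m2}] Take a $\pi$-base $\{U_\xi:\xi<\kappa\}$ of regular open subsets of $X$. The regular open sets
\[U_\xi\times[s],\qquad\text{where }\xi\in\dom s,\]
form a $\pi$-base of $X\times2^\kappa$. If one of them contains a given non-empty box $V\times[t]$ then $s\subseteq t$ and $\xi\in\dom t$, which leaves finitely many options. So this $\pi$-base is open-finite.

Also $X\times2^\kappa$ is weakly $\alpha$-favourable. Indeed, $\alpha$ can shrink each move of $\beta$ to a box $V\times[t]$ and then apply a winning strategy for $X$ to the first factor. The second factors have a common point, by compactness. Thus $X\times2^\kappa$ is pseudocomplete, by Theorem \ref{core}.

\item[\eqref{m2}$\Rightarrow$\eqref{m3}] The projection onto $X$ is open.

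\item[\eqref{m3}$\Rightarrow$\eqref{m1}] This follows from Proposition \ref{games}.\qedhere
\end{itemize}
\end{proof}

There is a parallel result for representations. This time the Hausdorff relation is needed for the converse, with K\H{o}nig's lemma replaced by Rudin's lemma \cite[Lemma III-3.3]{GHKLMS}. In our notation, this says that if $\mathcal{S}\subseteq\mathcal{F}(Q)$ is directed by the lifting $\preceq_\mathcal{H}$ of a preorder $\preceq$, then some $\preceq$-directed $S\subseteq\bigcup\mathcal{S}$ meets every member of $\mathcal{S}$. (The version for preorders follows from that for partial orders by taking the quotient.)

\begin{thm}\label{perfect}
The following are equivalent.
\begin{enumerate}
\item\label{p1} $X$ is domain representable.
\item\label{p2} $X\times2^\kappa$ is subcompact, for some $\kappa$.
\item\label{p3} $X$ is a perfect image of a subcompact space.
\item\label{p4} $X$ is a perfect image of a domain representable space.
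\end{enumerate}
In \eqref{p2} we can take $\kappa=|Q|$, for any representation $(Q,\prec,B)$ of $X$.
\end{thm}

\begin{proof}
We have \eqref{p2}$\Rightarrow$\eqref{p3}$\Rightarrow$\eqref{p4}, as projections along compact spaces are perfect and subcompact spaces are domain representable.
\begin{itemize}
\item[\eqref{p1}$\Rightarrow$\eqref{p2}] We work in $X\times2^Q$. For a finite partial function $s$ from $Q$ to $2$, call $(p,s)$ \emph{admissible} if $p\in\dom s$ and, for all $q\in\dom s$,
\[B(p)\subseteq B(q)\qquad\Rightarrow\qquad q\preceq p.\]
The sets $B(p)\times[s]$, for admissible $(p,s)$, form a base. To see this, take a basic neighbourhood $U\times[z|_G]$ of $(x,z)$, where $G\subseteq Q$ is finite. Let $F=\{q\in G:x\in B(q)\}$. By (R1), we have $p$ with $F\prec p$ and $x\in B(p)\subseteq U$. Any $q\in G$ with $B(p)\subseteq B(q)$ lies in $F$, so $(p,z|_{G\cup\{p\}})$ is admissible, as required.

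If $(p,s)$ and $(p',s')$ are admissible then
\begin{equation}\label{recover}
B(p')\times[s']\subseteq B(p)\times[s]\qquad\Rightarrow\qquad p\preceq p',
\end{equation}
as the inclusion gives $B(p')\subseteq B(p)$ and $p\in\dom s\subseteq\dom s'$. Now take a regular filter base $\{B(p_i)\times[s_i]:i\in I\}$, with each $(p_i,s_i)$ admissible. By \eqref{recover}, $\{p_i:i\in I\}$ is $\preceq$-directed, so $\bigcap_iB(p_i)\neq\emptyset$, by Proposition \ref{reflexive}. Also $\bigcap_i[s_i]\neq\emptyset$, by compactness.

\item[\eqref{p4}$\Rightarrow$\eqref{p1}] Say $f:Y\rightarrow X$ is a perfect surjection and $(Q,\prec,B)$ is a representation of $Y$. For $a,b\in\mathcal{F}(Q)$, define
\begin{gather*}
B'(a)=\{x\in X:f^{-1}\{x\}\subseteq B(a)\},\\
a\prec'b\qquad\Leftrightarrow\qquad a\prec_\mathcal{H}b\quad\text{and}\quad f[B(b)]\subseteq B'(a).
\end{gather*}
As $f$ is a closed surjection, $B'(a)$ is open and contained in $f[B(a)]$. So $a\prec'b$ implies $B'(b)\subseteq B'(a)$, and $\prec'$ is transitive. We claim that restricting to $Q'=\{a:B'(a)\neq\emptyset\}$ gives a representation of $X$.

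For (R1), take finite $F\subseteq Q'$ and open $U$ with $x\in U\subseteq\bigcap_{a\in F}B'(a)$. Given $y\in f^{-1}\{x\}$, each $a\in F$ has an element $p$ with $y\in B(p)$. So (R1) in $Y$ yields $q_y$ with $y\in B(q_y)\subseteq f^{-1}[U]$ and $a\prec_\mathcal{H}\{q_y\}$ for all $a\in F$. By compactness, some finite set $b$ of these $q_y$ satisfies $f^{-1}\{x\}\subseteq B(b)$. Then $x\in B'(b)\subseteq f[B(b)]\subseteq U$ and $F\prec'b$.

For (R2), take $\prec'$-directed $\mathcal{S}\subseteq Q'$. By Rudin's lemma and Proposition \ref{reflexive}, we have $y\in\bigcap_{b\in\mathcal{S}}B(b)$. For any $a\in\mathcal{S}$, we have $b\in\mathcal{S}$ with $a\prec'b$ and hence $f(y)\in f[B(b)]\subseteq B'(a)$.\qedhere
\end{itemize}
\end{proof}

\section{Debs' Space}\label{DS}

It remains to separate weak $\alpha$-favourability from pseudocompleteness. Debs \cite{Debs} constructed a weakly $\alpha$-favourable space on which $\alpha$ has no memoryless winning strategy, and Fleissner and Yengulalp \cite{FY15} extended it to a domain representable space with the same property. The space below is a version of these, and the two propositions about it are essentially known. We include proofs in the exact form we need, the second being an adaptation of Debs' argument.

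Let $C=2^\omega$ and $\mathfrak{c}=|C|$. Let $G$ be the set of functions from countable subsets of $C$ to $2$. For $s\in2^{<\omega}$ and $g\in G$, define
\begin{align*}
D&=\{(r,f)\in C\times2^C:f(r)=1\},\\
[s,g]&=\{(r,f)\in D:s\subseteq r\text{ and }g\subseteq f\}.
\end{align*}
The sets $[s,g]$ form a clopen base of size $\mathfrak{c}$ for a Hausdorff topology on $D$. None of them is empty, as every $s$ extends to some $r\in C\setminus\dom g$.

\begin{prp}\label{Drep}
$D$ has a representation of size $\mathfrak{c}$.
\end{prp}

\begin{proof}
Let $Q$ consist of the triples $(s,g,E)$, where $s\in2^{<\omega}$, $g\in G$ and $E$ is a finite set of sequences $e:\omega\rightarrow C$ whose ranges together cover $\dom g$. So $|Q|=\mathfrak{c}$. Put $B(s,g,E)=[s,g]$. Let $(s,g,E)\prec(s',g',E')$ mean that $s\subsetneq s'$, $g\subseteq g'$, $E\subseteq E'$ and, for all $e\in E$ and $i\leq|s|$,
\begin{equation}\label{dodge}
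(e(i),0)\in g\qquad\Rightarrow\qquad s'\not\subseteq e(i).
\end{equation}
This is transitive, as \eqref{dodge} persists when $s'$ is extended.

For (R1), take finite $F\subseteq Q$ and open $U$ with $(r,f)\in U\subseteq\bigcap_{p\in F}B(p)$. Choose $(s',g',E')\in Q$ with $(r,f)\in[s',g']\subseteq U$ such that $s\subsetneq s'$, $g\subseteq g'$ and $E\subseteq E'$, for all $(s,g,E)\in F$. Only finitely many points $e(i)$ satisfy the hypothesis of \eqref{dodge} for some member of $F$. They all differ from $r$, as $f(e(i))=0$ and $f(r)=1$. So extending $s'$ far enough along $r$ ensures $F\prec(s',g',E')$.

For (R2), take $\prec$-directed $S\subseteq Q$. The union of its first coordinates is some $r\in C$, and the union of its second coordinates is a partial function $h$ from $C$ to $2$. Suppose $(r,0)\in h$. Then we have $(s,g,E)\in S$ with $(r,0)\in g$, so $r=e(i)$ for some $e\in E$ and $i\in\omega$. Moving up in $S$, we may assume $i\leq|s|$. Any $(s',g',E')\in S$ above $(s,g,E)$ then has $s'\not\subseteq r$, by \eqref{dodge}, a contradiction. Thus $h$ extends to some $f\in2^C$ with $f(r)=1$, and then $(r,f)\in\bigcap_{q\in S}B(q)$.
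\end{proof}

\begin{prp}\label{Dnot}
$D$ is not pseudocomplete.
\end{prp}

\begin{proof}
Take any $\pi$-bases $(\mathcal{P}_n)$ of $D$. For $n\in\omega$ and $s\subseteq t\in2^{<\omega}$, call $g\in G$ \emph{$(n,s,t)$-good} if, for every $g'\supseteq g$ in $G$, we have $g''\supseteq g'$ in $G$ and $P\in\mathcal{P}_n$ with
\begin{equation}\label{good}
[t,g'']\subseteq P\subseteq[s,g'].
\end{equation}
Extensions of $(n,s,t)$-good functions are again $(n,s,t)$-good.

We claim that, for any $n$ and $s$, every $h_0\in G$ has an extension which is $(n,s,t)$-good for some $t\supseteq s$. If not, list the extensions of $s$ in $2^{<\omega}$ as $(u_k)_{k\in\omega}$. As $h_k$ is not $(n,s,u_k)$-good, we can recursively choose $h_{k+1}\supseteq h_k$ such that \eqref{good} has no solution when $t=u_k$ and $g'=h_{k+1}$. Let $h=\bigcup_kh_k\in G$ and take $P\in\mathcal{P}_n$ with $P\subseteq[s,h]$. A small enough basic neighbourhood of any point of $P$ has the form $[u_k,g'']\subseteq P$ with $g''\supseteq h$. As $P\subseteq[s,h_{k+1}]$, this contradicts the choice of $h_{k+1}$.

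Apply the claim to each of the countably many pairs $(n,s)$ in turn and take the union. This yields a single $g\in G$ and sequences $t(n,s)\supseteq s$ such that $g$ is $(n,s,t(n,s))$-good for all $n$ and $s$. For $\varepsilon\in2^\omega$, define
\[s_0=\emptyset,\qquad t_n=t(n,s_n),\qquad s_{n+1}=t_n\cat\varepsilon(n),\qquad r_\varepsilon=\bigcup_ns_n.\]
The map $\varepsilon\mapsto r_\varepsilon$ is injective, so we can fix $\varepsilon$ with $r=r_\varepsilon\notin\dom g$. Let $g_0=g\cup\{(r,0)\}$. By goodness, we can recursively choose $g_{n+1}\supseteq g_n$ and $P_n\in\mathcal{P}_n$ with
\[[t_n,g_{n+1}]\subseteq P_n\subseteq[s_n,g_n].\]
Then $\overline{P_{n+1}}\subseteq[s_{n+1},g_{n+1}]\subseteq P_n$, for all $n$. But any point of $\bigcap_nP_n$ would have the form $(r,f)$ with $f(r)=0$, and $D$ has no such point.
\end{proof}

This settles the question of Aarts and Lutzer on open images.

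\begin{cor}\label{answer}
The zero-dimensional space $D\times2^\mathfrak{c}$ is pseudocomplete, and even subcompact, while $D$ is not pseudocomplete. Thus pseudocompleteness is not preserved by open perfect maps, nor is it inherited by the factors of a product.
\end{cor}

\begin{proof}
By Propositions \ref{Drep} and \ref{pirep}, $D$ is weakly $\alpha$-favourable, so $D\times2^\mathfrak{c}$ is pseudocomplete, by Theorem \ref{main}. It is subcompact, by Proposition \ref{Drep} and Theorem \ref{perfect}. The projection onto $D$ is open and perfect, and $D$ is not pseudocomplete, by Proposition \ref{Dnot}.
\end{proof}

\section{Formal Balls}\label{FB}

Finally we turn to open images of subcompact spaces. Dorais and Mummert \cite{DM} showed that the open images of complete metric spaces are those where $\alpha$ has a convergent winning strategy in the strong Choquet game. Convergence allows a space of plays to be mapped continuously onto $X$, as in Ponomarev's classical construction for first countable spaces.

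Without convergence we need a finer topology on the plays. We obtain it from neighbourhoods resembling the formal balls used in \cite{Bice}. These are arranged so that any directed family either settles on one centre or has radii tending to zero, i.e.\ has zero aperture.

\begin{thm}\label{choquet}
The following are equivalent.
\begin{enumerate}
\item\label{h1} $X$ is Choquet complete.
\item\label{h2} $X$ is an open image of a zero-dimensional subcompact space.
\item\label{h3} $X$ is an open image of a subcompact space.
\end{enumerate}
\end{thm}

\begin{proof}
Certainly \eqref{h2}$\Rightarrow$\eqref{h3}, while \eqref{h3}$\Rightarrow$\eqref{h1} follows from Proposition \ref{games}. So assume \eqref{h1} and fix a winning strategy for $\alpha$.

Let $M$ be the set of pairs $(x,U)$ with $U\subseteq X$ open and $x\in U$. Take an uncountable set $K$ of \emph{labels} with $|K|=|K|^\omega\geq|M|$. Let $T$ be the tree of finite sequences in $M\times K$ which, when the labels are ignored, are legal sequences of moves of $\beta$ against the strategy. For $t\in T$, let $V(t)$ be the last reply of the strategy, with $V(\emptyset)=X$. Define
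\begin{align*}
Y&=\{(m,x):m\text{ is an infinite branch of $T$ and }x\in\textstyle\bigcap_nV(m|_n)\},\\
Y_t&=\{(m,x)\in Y:t\subseteq m\},
\end{align*}
and let $f(m,x)=x$. As the strategy is winning, every infinite branch is the first coordinate of a point of $Y$. As $\beta$ can keep playing any given point of $V(t)$,
\begin{equation}\label{cones}
f[Y_t]=V(t).
\end{equation}
In particular, $f$ is surjective and no $Y_t$ is empty.

As $|Y|\leq|K|$ and $K$ is uncountable, a recursion of length $|Y|$ yields distinct labels $k_y$, for $y=(m,x)\in Y$, such that $k_y$ does not occur in $m$. By a \emph{formal ball} we mean a triple $(y,n,U)$, where $y=(m,x)\in Y$, $n\in\omega$ and $U$ is an open neighbourhood of $x$. We think of $y$ as its centre and $2^{-n}$ as its radius. Its \emph{side nodes} are the elements of $T$ of the form
\[m|_i\cat(x,W,k_y),\qquad\text{where }i\geq n\text{ and }W\subseteq U.\]
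There is one for every $i\geq n$, as we can take $W=U\cap V(m|_i)$. Define
\[N(y,n,U)=\{y\}\cup\bigcup\{Y_t:t\text{ is a side node of }(y,n,U)\},\]
so that
\begin{equation}\label{small}
N(y,n,U)\subseteq Y_{m|_n}\cap f^{-1}[U].
\end{equation}
Say $t\in T$ \emph{leaves} $m$ if $t$ is not an initial segment of $m$ but all its proper initial segments are. Distinct nodes leaving $m$ are incomparable. Side nodes leave $m$, by the choice of $k_y$. Hence
\begin{equation}\label{leave}
\text{if $t$ leaves $m$ and is not a side node of $(y,n,U)$ then }Y_t\cap N(y,n,U)=\emptyset.
\end{equation}

Call $O\subseteq Y$ open if every $y\in O$ has some $N(y,n,U)\subseteq O$. This is a topology, as the sets $N(y,n,U)$ with a fixed centre are directed downwards. By \eqref{small}, each $Y_t$ is open. Hence so is each $N(y,n,U)$, and these form a base $\mathcal{B}$. Again by \eqref{small}, $f$ is continuous. By \eqref{cones}, $f[N(y,n,U)]$ is the union of the open sets $V(t)\ni x$, for side nodes $t$, so $f$ is open.

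Each $N=N(y,n,U)$ is also closed. Indeed, say $y'=(m',x')\notin N$. If $m'\neq m$, take the initial segment $t$ of $m'$ which leaves $m$. It is not a side node, as $y'\notin N$, so $Y_t\cap N=\emptyset$, by \eqref{leave}. If $m'=m$ then the side nodes of $(y',0,X)$ leave $m$ and end with the label $k_{y'}\neq k_y$, so $N(y',0,X)\cap N=\emptyset$, again by \eqref{leave}. Moreover, any $y'\neq y$ lies in $Y_t$ for at most one $t$ leaving $m$, so $y'\notin N(y,n,X)$ for large $n$. Thus $Y$ is zero-dimensional and $T_1$.

Next we claim that, for formal balls with distinct centres $y=(m,x)$ and $y'=(m',x')$,
\begin{equation}\label{aperture}
N(y',n',U')\subseteq N(y,n,U)\quad\Rightarrow\quad n'>n\ \text{ and }\ Y_{m'|_{n'}}\subseteq N(y,n,U).
\end{equation}
Given the inclusion, $m'|_{i+1}$ is a side node of $(y,n,U)$ for some $i\geq n$, so $m'|_i=m|_i$. It suffices to show $n'>i$. If not, $(y',n',U')$ has a side node $t$ of length $i+1$, which extends $m|_i$ and ends with the label $k_{y'}\neq k_y$. If $t$ leaves $m$, put $u=t$. Otherwise $t=m|_{i+1}$, and we let $u\in T$ extend $t$ by one term whose label is neither $k_y$ nor the label of $m(i+1)$. Either way, $u$ leaves $m$ and is not a side node of $(y,n,U)$. By \eqref{leave}, $Y_u$ is then a non-empty subset of $N(y',n',U')$ disjoint from $N(y,n,U)$, a contradiction.

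Now take a regular filter base $\mathcal{G}\subseteq\mathcal{B}$. For each $N\in\mathcal{G}$, fix a formal ball $((m,x),n,U)$ defining it and let $t_N=m|_n$. Say there is some $N\in\mathcal{G}$ such that all members of $\mathcal{G}$ contained in $N$ have the same centre. Every member of $\mathcal{G}$ contains one of these, so this centre lies in $\bigcap\mathcal{G}$.

Otherwise, every $N\in\mathcal{G}$ contains some $N'\in\mathcal{G}$ with a different centre. By \eqref{aperture}, $|t_{N'}|>|t_N|$ and $Y_{t_{N'}}\subseteq N$. Any two members of $\mathcal{G}$ meet, so the nodes $t_N$ are pairwise comparable, by \eqref{small}. Their union is thus an infinite branch of $T$. Any point of $Y$ with this branch as its first coordinate lies in every $Y_{t_{N'}}$, and hence in $\bigcap\mathcal{G}$. Thus $Y$ is subcompact.
\end{proof}

In contrast to Theorem \ref{perfect}, we obtain the following.

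\begin{cor}
Domain representability is not preserved by open continuous maps.
\end{cor}

\begin{proof}
Consider the countably supported elements of $2^{\omega_1}$, with the topology generated by fixing countably many coordinates. This space is Choquet complete but not domain representable, by \cite[Example 1 and Theorem 3]{BK}. By Theorem \ref{choquet}, it is an open image of a subcompact, and hence domain representable, space.
\end{proof}

\begin{rmk}
Any representation yields a winning strategy in the strong Choquet game, just as in the first paragraph of the proof of Proposition \ref{pirep}. So Theorem \ref{choquet} applies to $D$. This gives a second proof, independent of \S\ref{HR} and \S\ref{CC}, that pseudocompleteness is not preserved by open continuous maps.
\end{rmk}

\end{document}
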